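\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz-cd}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\figname}[1]{\begin{center}figure #1\end{center}}

\begin{document}
\title{Non-deep contours and the divisibility order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that a mild non-deep contour in a ray category is a dumb-bell, a penny-farthing or a diamond. Most of the case analysis is replaced by three rules for the divisibility order on the morphisms ending in one point. We also determine how many points have to be tested. Five suffice, whereas the bound four stated by Bongartz leaves room for stretched diamonds, and these do occur.
\end{abstract}

\section*{Introduction}

The classification of the non-deep contours is a central local step in the work of Bautista, Gabriel, Roiter and Salmer\'on on multiplicative bases \cite[sections 5 to 7]{BGRS}; see also \cite[13.12]{GR}. Bongartz found a shorter proof in \cite[section 2]{mild}, under a hypothesis that concerns only small subcategories of one quotient. It is the proof recommended in the survey \cite[3.4]{survey} and the simplest one known to us. It first shows that the paths of the contour are unique. It then obtains a trichotomy from a long factorization lemma, one half of which is left to the reader, and it eliminates several further cases before the diamonds appear.

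Here we order the morphisms ending in the end point of the contour by divisibility. The trichotomy can then be read off from the definitions, no uniqueness lemma is needed, and most factorizations are ruled out by three rules on incomparable elements. Apart from stars and crowns with four arrows, the whole proof uses five trees and one lemma about commutative squares. It relies only on the basic property of cleaving functors and on the infinite type of the extended Dynkin quivers.

One correction is necessary. Theorem 1 of \cite{mild} is stated for subcategories with at most four points, and in this form it is false. We give a counterexample in section 3. The cause is merely that two diagrams in \cite[figure 2.9]{mild} involve five points. We prove the theorem with the optimal bound five, and we show that four points already give everything except the lengths of the two paths of a diamond.

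Several ingredients are borrowed. The cleaving technique comes from \cite[section 3]{BGRS}, and the divisibility order is used for other purposes in \cite[2.1]{gaps}. The passage to one quotient is taken from \cite{mild}. So are the trees of types $\tilde E_6$ and $\tilde E_7$, the squares with arms, several stars and crowns, and variants of the two trees of type $\tilde D_5$. What is new is the arrangement of the proof around the order, which makes the other diagrams of \cite{mild} and the case distinctions leading to them unnecessary.

\section{Ray categories and the statement of the theorem}

We follow \cite[chapter 13]{GR} and work over an algebraically closed field. A ray category $P$ has zero morphisms and pairwise non-isomorphic points, and only finitely many non-zero morphisms start or end in each point. Moreover:
\begin{enumerate}[i)]
\item $P(u,u)$ consists of the identity and the powers of one nilpotent morphism $\pi(u)$.
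\item $P(u,u')$ is cyclic over $P(u,u)$ or over $P(u',u')$.
\item $afb=af'b\neq0$ implies $f=f'$.
\end{enumerate}
Full subcategories and quotients of $P$ are again ray categories. Nilpotence gives
\begin{equation}\label{nil}
f=afb\neq 0\quad\Longrightarrow\quad a\text{ and }b\text{ are identities.}
\end{equation}
For $u\neq u'$ let $\pi(u,u')$ be the generator in ii). It is the only non-zero morphism $u\to u'$ lying neither in $\pi(u')P$ nor in $P\pi(u)$. We put $\pi(u,u)=\pi(u)$. Arrows are identified with irreducible morphisms, so an arrow $u\to u'$ always equals $\pi(u,u')$.

For non-zero morphisms with the same codomain we write $f\le g$ if $f\in gP$. This is a partial order, and the identity is its greatest element. Dually, morphisms with the same domain are called comparable if $f\in Pg$ or $g\in Pf$. We constantly use two consequences of iii):
\begin{equation}\label{canc}
\begin{array}{ll}
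hf\le hg\iff f\le g&\text{if }hf\neq0\neq hg,\\[2pt]
f\le f'\iff g'\in Pg&\text{if }fg=f'g'\neq0.
\end{array}
\end{equation}

Let $\vec v$ denote the morphism given by a path $v$. Interlacing is the equivalence relation generated by $pv'q\sim pw'q$, where $\vec v\,'=\vec w\,'\neq0$ and $p,q$ are not both trivial. A contour $C=\{v,w\}$ from $x$ to $y$ consists of two non-interlaced paths with $\mu:=\vec v=\vec w\neq0$. It is non-deep if $\pi(y)\mu$ or $\mu\pi(x)$ is not zero. The full subcategory on the points of $v$ and $w$ is $P(C)$, and its quiver is $Q(C)$. We give $C$ one of the following names if $P(C)$ has the indicated quiver and relations and $C$ consists of the two sides of the first relation.

\begin{itemize}
\item \emph{Dumb-bell.} There are an arrow $\nu:x\to y$, a loop $\sigma$ at $x$ and a loop $\rho$ at $y\neq x$. The relations are $\rho\nu=\nu\sigma$ and $\sigma^r=0=\rho^s$, where $\min\{r,s\}=3$ and $\max\{r,s\}\le5$.
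\item \emph{Penny-farthing.} There are an oriented cycle of $n\ge2$ arrows $\alpha_i:x_{i-1}\to x_i$ and a loop $\rho$ at $x_0=x_n=x=y$. The relations are $\rho^2=\alpha_n\cdots\alpha_1$, $\alpha_1\alpha_n=0$ and $\alpha_{e(i)}\cdots\alpha_1\rho\,\alpha_n\cdots\alpha_{i+1}=0$, where $e:\{1,\dots,n-1\}\to\{1,\dots,n\}$ is non-decreasing.
\item \emph{Diamond.} The quiver is shown in figure 1.1. The relations are $\alpha\gamma=\beta\delta$, $\lambda\alpha=\gamma\kappa$ and $\kappa\lambda=0$.
\end{itemize}
\[
\begin{tikzcd}[column sep=large]
&z\arrow[dl,shift left,"\kappa"]\arrow[dr,shift left,"\alpha"]&\\
x\arrow[ur,shift left,"\gamma"]\arrow[dr,"\delta"']&&y\arrow[ul,shift left,"\lambda"]\\
&t\arrow[ur,"\beta"']&
\end{tikzcd}
\]
\figname{1.1}

These families are stable under duality. So we assume from now on that $C$ is non-deep and that $P(x,y)$ is cyclic over $P(y,y)$. We put
\[
\rho=\pi(y),\qquad\sigma=\pi(x),\qquad\nu=\pi(x,y),\qquad P'=P/\rho\mu .
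\]
Then $\rho\mu\neq0$, and $\mu=\rho^l\nu$ for some $l\ge0$. Note that $\nu=\rho$ if $x=y$.

A full subcategory of $P'$ is \emph{decisive} if it contains $x$ and $y$ and each of its points receives a non-zero morphism from $x$ or sends one to $y$. We call $C$ \emph{$N$-mild} if all decisive subcategories with at most $N$ points are representation-finite. The mild contours of \cite{mild} are the $4$-mild ones.

\begin{theorem}\label{main}
Let $C=\{v,w\}$ be a non-deep contour.
\begin{enumerate}[a)]
\item If $C$ is $5$-mild, it is a dumb-bell, a penny-farthing or a diamond.
\item If $C$ is $4$-mild, it is a dumb-bell or a penny-farthing, or else the full subcategory on $x,y,z,t$ is a diamond for all inner points $z$ of $v$ and $t$ of $w$.
\item The number $5$ in a) cannot be replaced by $4$.
\end{enumerate}
\end{theorem}

A functor $F:D\to P$ between ray categories is \emph{cleaving} if the following two conditions and their duals hold: $Ff=0$ iff $f=0$; and if $a$ is an arrow with the same domain as $f$, then $Ff\in P\,Fa$ implies $f\in Da$. If $F$ is cleaving and $P$ is locally representation-finite, then so is $D$ (\cite[3.2, 3.8]{BGRS}, \cite[13.8]{GR}).

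We specify $F$ by labelling the arrows of $D$ with non-identities. Suppose that $D$ is a tree without relations. Then $F$ is cleaving if no path is sent to zero and if the following condition and its dual hold: for different arrows $a,b$ with the same codomain, each maximal path $bp$ satisfies $F(bp)\not\le Fa$. If every point is a source or a sink, this just says that the labels at each point are pairwise incomparable. The same test applies to a \emph{crown} $(f_1,f_2,f_3,f_4)$, by which we mean the alternately oriented quiver $\tilde A_3$ with these labels. A \emph{star} is a quiver of type $\tilde D_4$.

Our diagrams have to lie in $P'$. We say that $f$ is a \emph{proper divisor} of $\rho\mu$ if $\rho\mu=afb$ with $a,b$ not both identities. By (\ref{nil}), proper divisors remain non-zero in $P'$. So do the arrows of any full subcategory containing $x$ and $y$, because $\rho\mu$ is reducible there. Every point that we use is one through which $\rho\mu$ factors, so it may belong to a decisive subcategory.

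\emph{Until the end of section 2 we assume that $C$ is $4$-mild. Except in lemma \ref{five}, each diagram involves at most four points of $P$, counting $x$ and $y$.} A representation-infinite cleaving diagram in $P'$ is therefore a contradiction. The three rules announced in the introduction come first.

\begin{lemma}\label{rules}
Consider the morphisms ending in $y$ that are non-zero in $P'$ and start in a fixed decisive subcategory with at most four points.
\begin{enumerate}[(R1)]
\item No four of them are pairwise incomparable.
\item No three pairwise incomparable ones lie below a common $g\neq1$.
\item Two incomparable ones do not have two incomparable common lower bounds.
\end{enumerate}
\end{lemma}

\begin{proof}
Four incomparable morphisms form a cleaving star. So do three incomparable morphisms $gh_i$, if we let the $h_i$ enter the centre and $g$ leave it. Finally, let $f_i=g_jh_{ij}$ for $i,j=1,2$, with $f_1,f_2$ incomparable and $g_1,g_2$ incomparable. By (\ref{canc}) the crown $(h_{11},h_{12},h_{22},h_{21})$ is cleaving.
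\end{proof}

The order also describes interlacing. Let $J=\{f\mid\mu<f<1\}$. A path $u=u_1\cdots u_n$ with $\vec u=\mu$ gives the maximal chain $u_1>u_1u_2>\dots$ of $J$, whose elements are said to lie \emph{on} $u$. Each maximal chain arises in this way. By cancellation, two paths whose chains meet are interlaced. Conversely, an elementary interlacing keeps some element of the chain. Hence two paths are interlaced iff their chains lie in the same connected component of $J$.

Thus $v$ and $w$ determine two different components $V$ and $W$ of $J$. If
\[
\mu=\alpha\gamma=\beta\delta\qquad\text{with }\alpha\in V,\ \beta\in W,
\]
then $\alpha,\beta$ are incomparable. By (\ref{canc}), so are $\gamma,\delta$ and $\rho\alpha,\rho\beta$.

\section{Proof of the theorem}

\subsection{Two lemmas and the three cases}

We call $C$ \emph{bitransit} if $\rho\nu=\nu\sigma$. Then $\rho\mu=\mu\sigma$ and all our assumptions are self-dual. We argue by duality only in this situation.

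\begin{lemma}\label{transit}
\begin{enumerate}[a)]
\item If $\rho\nu\le\nu$, then $C$ is bitransit.
\item If $f\le g$ and $0\neq\rho f\le g$, then $\rho f\le f$ or $\rho g\le g$.
\item If $C$ is bitransit and $\rho\not\le\nu$, then $P(y,x)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) We have $\rho\nu=\nu\sigma^j$ and $\nu\sigma=\rho^i\nu$ with $i,j\ge1$. Hence $\rho\nu=\rho^{ij}\nu$ and $j=1$.

b) Write $f=gh$ and $\rho f=gh'$. By axiom ii), one of $h,h'$ arises from the other by composing with an endomorphism $\theta$ on one side. For $h'=h\theta$ we get $\rho f=f\theta$, and for $h'=\theta h$ we get $\rho g=g\theta$. The other two cases give $f=\rho f\theta$ or $g=\rho g\theta$, against (\ref{nil}).

c) Here $x\neq y$. If $\rho$ factored through the point $x$, it would lie in $\nu P$. If $\sigma$ factored through $y$, we would get $\sigma=f\nu$ and again $\rho=\nu f$. So $\rho$, $\sigma$ and $\nu$ are arrows of the full subcategory on $x,y$. A fourth arrow $\xi=\pi(y,x)$ would give the cleaving crown $(\nu,\rho,\xi,\sigma)$.
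\end{proof}

The only diagrams with a relation that we need are those of figure 2.1, where $ba=dc$. We put $f=f_1\cdots f_p$ and $g=g_q\cdots g_1$. The arrow $h$ may be absent, and then we read $h=1$.
\[
\begin{tikzcd}
&\bullet\arrow[r,"h"]&\bullet\arrow[r,"c"]\arrow[d,"a"']&\bullet\arrow[r,"g_1"]\arrow[d,"d"]&\cdots\arrow[r,"g_q"]&\bullet\\
\bullet\arrow[r,"f_p"']&\cdots\arrow[r,"f_1"']&\bullet\arrow[r,"b"']&\bullet&&
\end{tikzcd}
\]
\figname{2.1}

\begin{lemma}\label{square}
The diagram of figure 2.1 is cleaving in $P'$ if $bah$, $gch$ and $bf$ are non-zero in $P'$ and
\[
bf\not\le d,\qquad gc\notin Pa,\qquad d\not\le b,\qquad d\notin Pg_1,\qquad ah\not\le f_1 .
\]
It is representation-infinite if $(p,q)$ is $(2,2)$, $(4,1)$ or $(1,4)$, and also if $p=q=1$ and $h$ is present.
\end{lemma}

\begin{proof}
Each corner of the square imposes two conditions. Five of them are listed. The other three are $f\not\le a$, $g\notin Pd$ and $a\notin Pc$. Since $ba=dc$, they follow from the first, second and third listed condition respectively.

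For the second claim consider the dimension vectors
\[
\begin{smallmatrix}&&2&3&2&1\\1&2&3&2&&\end{smallmatrix}\,,\qquad
\begin{smallmatrix}&&&&3&4&2\\1&2&3&4&5&3&\end{smallmatrix}\,,\qquad
\begin{smallmatrix}&3&5&4&3&2&1\\2&4&3&&&&\end{smallmatrix}\,,\qquad
\begin{smallmatrix}1&2&2&1\\1&2&1&\end{smallmatrix}\,.
\]
In each case the number of matrix entries minus the number of equations given by $ba=dc$ equals the sum of the squares of the dimensions. The variety of representations therefore has larger dimension than any orbit, and there are infinitely many orbits.
\end{proof}

Exactly one of the following cases holds:
\[
\text{(DB)}\ \ \rho\not\le\nu,\ l\ge1;\qquad\quad
\text{(PF)}\ \ \rho\le\nu;\qquad\quad
\text{(D)}\ \ \rho\not\le\nu,\ l=0 .
\]
In (DB) and (D) we have $x\neq y$, and the generator $\nu$ is incomparable with $\rho$.

\begin{lemma}\label{cases}
In the cases (DB) and (PF) we have $l\ge1$ and, up to exchanging $v$ and $w$, $\rho\in V$.
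\end{lemma}

\begin{proof}
Take $\alpha\in V$ and $\beta\in W$. If $l=0$ and $\rho\le\nu=\mu$, then $\rho\alpha,\rho\beta\le\alpha,\beta$, against (R3). For $l\ge1$ we have $\rho\in J$. By (R2), applied to $\rho^2,\rho\alpha,\rho\beta\le\rho$, it is comparable with $\alpha$ or $\beta$.
\end{proof}

\subsection{Dumb-bells}

\begin{proposition}\label{DB}
In the case (DB) the contour is a dumb-bell.
\end{proposition}

\begin{proof}
Let $\beta\in W$ be the last arrow of $w$, and put $f=\rho^{l-1}\nu$, so that $\mu=\rho f$. The element $\rho^l\in V$ is incomparable with $f$ and with $\beta$. By (R2), applied to $\rho^{l+1},\rho f,\rho\beta\le\rho$, the morphisms $f$ and $\beta$ are comparable. As $\beta$ is an arrow, $f\le\beta$.

Lemma \ref{transit}\,b) now gives $\mu\le f$ or $\rho\beta\le\beta$. In the second case $\mu\le\rho\beta\le\rho,\beta$. Since $\rho$ and $\beta$ lie in different components, $\mu=\rho\beta$ and $f=\beta$. So $\mu<f\le\beta$ in both cases, that is, $f\in W$. Hence $f\not\le\rho$ and $l=1$. With lemma \ref{transit}\,a) and c) we reach the self-dual situation
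\[
\mu=\rho\nu=\nu\sigma,\qquad\rho\in V,\qquad\nu\in W,\qquad P(y,x)=0 .
\]
\[
\begin{tikzcd}[column sep=scriptsize]
&\bullet&\bullet\arrow[d,"\rho\nu_2"]&\\
x&x\arrow[l,"\sigma^2"]\arrow[u,"\nu_1\sigma"]\arrow[r,"\nu"']&y&y\arrow[l,"\rho^2"]
\end{tikzcd}
\qquad
\begin{tikzcd}[column sep=scriptsize]
&&x\arrow[r,"\sigma^2"]\arrow[d,"\nu"']&x&\\
y\arrow[r,"\lambda"']&\bullet\arrow[r,"\alpha"']&y\arrow[r,"\lambda"']&\bullet\arrow[r,"\alpha"']&y
\end{tikzcd}
\]
\figname{2.2}

All paths in the two trees of figure 2.2 will give proper divisors of $\rho\mu=\rho^2\nu=\nu\sigma^2$.

Suppose $\nu=\nu_2\nu_1$ is a proper factorization. Then $\nu_2\in W$ and $\rho\nu_2\in V$. So $\rho\nu_2$ is incomparable with $\rho^2$ and with $\nu$. These two are incomparable as well, because $P(y,x)=0$ and $\nu\not\le\rho$. By duality the first tree, of type $\tilde D_5$, is cleaving.

Suppose $\rho=\alpha\lambda$ is a proper factorization. Then $\alpha\in V$. The second tree, of type $\tilde E_6$, is cleaving because $\nu\not\le\alpha$, $\rho\not\le\nu$, $\sigma^2\notin P\nu$ and $\rho\nu=\nu\sigma\notin P\sigma^2$.

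Thus $\nu$, $\rho$ and dually $\sigma$ are arrows. It follows that $V=\{\rho\}$ and $W=\{\nu\}$, whence $v=\rho\nu$ and $w=\nu\sigma$. The category $P(C)$ is now determined by the nilpotence indices $r,s\ge3$ of $\sigma$ and $\rho$. Apply lemma \ref{square} with $(a,b,c,d)=(\nu,\rho,\sigma,\nu)$, all $f_i=\rho$ and all $g_j=\sigma$. As $P(y,x)=0$, the diagram is cleaving whenever $\rho^{p+1}\neq0\neq\sigma^{q+1}$. The pair $(2,2)$ gives $\min\{r,s\}=3$, and the pairs $(4,1)$ and $(1,4)$ give $\max\{r,s\}\le5$.
\end{proof}

\subsection{Penny-farthings}

\begin{proposition}\label{PF}
In the case (PF) the contour is a penny-farthing.
\end{proposition}

\begin{proof}
We have $\rho=\nu\xi$, and $\rho,\nu\in V$. Fix $\mu=\beta\delta$ with $\beta\in W$. The tree of figure 2.3 excludes three situations at once.
\[
\begin{tikzcd}
&\bullet&\bullet\arrow[d,"\beta"]&\\
\bullet\arrow[r,"f"']&x\arrow[u,"\delta"]\arrow[r,"\nu"']&y\arrow[r,"g"']&\bullet
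\end{tikzcd}
\]
\figname{2.3}
\begin{itemize}
\item If $x\neq y$, take $f=g=\xi$ and $h=\rho^{l-1}\nu$.
\item If $x=y$ and $\rho=fg$ is a proper factorization, take these $f,g$ and $h=\rho^{l-1}f$.
\item If $x=y$ and $l\ge2$, take $f=g=\rho$ and $h=\rho^{l-1}$.
\end{itemize}
Each time $g\nu f$, $g\beta$ and $\delta f$ are proper divisors of $\rho\mu$. Moreover $\mu=hg\nu$, and $\nu$, $\nu f$, $h$, $hg$ belong to $V$. Hence $\nu f\not\le\beta$, $\beta\not\le\nu$, $g\nu\notin P\delta$ and $\delta\notin P\nu$, so the tree is cleaving. We conclude that $x=y$, that $\mu=\rho^2$ and that $\rho$ is an arrow. Thus $v=\rho\rho$, and $C$ is bitransit.

Write $w=\alpha_n\cdots\alpha_1$ with $\alpha_i:x_{i-1}\to x_i$. For $0<i<n$ put $\beta_i=\alpha_n\cdots\alpha_{i+1}\in W$ and $\delta_i=\alpha_i\cdots\alpha_1$. The morphisms $\rho^2$ and $\rho\beta_i$ are incomparable and lie below $\rho$. Since $\rho^2\le\beta_i$, rule (R3) gives $\rho\beta_i\not\le\beta_i$. So $P(x_i,y)$ is not cyclic over $P(x_i,x_i)$, and in particular $x_i\neq y$. From $\beta_i\not\le\rho$ and duality we get
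\begin{equation}\label{gen}
P(x_i,y)=P(y,y)\beta_i,\qquad P(y,x_i)=\delta_iP(y,y).
\end{equation}
The generators $\beta_i$ are pairwise different, so the points $x_i$ are too. Also $\rho,\alpha_1,\alpha_n$ are the only arrows of $Q(C)$ at $y$.

Let $\xi:x_i\to x_j$ be an arrow of $Q(C)$ with $0<i,j<n$. The crown $(\xi,\delta_j,\rho,\beta_i)$ is not cleaving, so $\delta_j\in\xi P$ or $\beta_i\in P\xi$. As $\delta_j\notin P\rho$ and $\beta_i\notin\rho P$, (\ref{gen}) gives $\delta_j=\xi\delta_i$ or $\beta_i=\beta_j\xi$. By (\ref{nil}) and cancellation, $i<j$ and $\xi=\alpha_j\cdots\alpha_{i+1}$. So $\xi=\alpha_j$, and $Q(C)$ is the required quiver.

The star entered by $\rho,\alpha_n$ and left by $\rho,\alpha_1$ is not cleaving, so $\alpha_1\alpha_n$ vanishes in $P'$. If it were non-zero in $P$, then (\ref{gen}) would give $\alpha_1\alpha_n=\alpha_1\rho^m\alpha_n$ with $m\ge3$, against axiom iii). Hence $\alpha_1\alpha_n=0$.

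Modulo this relation and $v=w$, the non-zero paths are the $\delta_j\rho\beta_i$ and the following divisors of $\rho^3$:
\[
1,\ \rho,\ \rho^2,\ \rho^3,\quad \beta_i,\ \rho\beta_i,\quad \delta_j,\ \delta_j\rho,\quad \alpha_j\cdots\alpha_{i+1}\ \ (0<i\le j<n).
\]
Of two different parallel ones, one is a proper multiple of the other. By (\ref{nil}) the only further relations are therefore of the form $\delta_j\rho\beta_i=0$. This equation holds for $\delta_n:=\rho^2$. Let $e(i)$ be the least $j$ for which it holds. Then $e$ is non-decreasing because $\beta_i=\beta_{i+1}\alpha_{i+1}$.
\end{proof}

\subsection{Diamonds}

In the case (D) we have $\mu=\nu$, so $\mu$ is incomparable with $\rho$ and $\mu\notin P\sigma$. Let $\mu=\alpha\gamma=\beta\delta$, with $\alpha:z\to y$ on $v$ and $\beta:t\to y$ on $w$. None of $\mu,\alpha,\beta$ lies below $\rho$.

\begin{lemma}\label{key}
The contour is bitransit. Up to exchanging $v$ and $w$, we have for all choices of $\alpha$ and $\beta$
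\[
\rho\le\alpha,\qquad\rho\alpha\le\mu,\qquad\rho\not\le\beta,\qquad\rho\beta\not\le\mu .
\]
\end{lemma}

\begin{proof}
Put $(\alpha_1,\gamma_1)=(\alpha,\gamma)$ and $(\alpha_2,\gamma_2)=(\beta,\delta)$, and consider the statements
\[
\text{(A)}\ \ \rho\le\alpha_j\text{ for some }j,\qquad\qquad\text{(B)}\ \ \rho\alpha_i\le\mu\text{ for some }i.
\]
Statement (A) implies (B), by (R2) applied to $\mu,\rho\alpha,\rho\beta\le\alpha_j$. Statement (B) implies $\rho\mu\le\mu$, so that $C$ is bitransit. For bitransit $C$, (\ref{canc}) shows that $\rho\alpha_i\le\mu$ means $\sigma\in P\gamma_i$. Then (B) is dual to (A). Hence (A) and (B) are equivalent.

Suppose that both fail. By (R1), applied to $\alpha,\beta,\rho\alpha,\rho\beta$, we have $\rho\alpha_i=\alpha_j\tau$ for some $i,j,\tau$. Here $\alpha_i,\tau$ are incomparable because $\rho,\alpha_j$ are, and $\tau,\gamma_j$ are incomparable because $\rho\alpha_i,\mu$ are.
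\[
\begin{tikzcd}
&\bullet\arrow[d,"\alpha_{3-i}"']&&&\bullet&\\
y\arrow[r,"\rho"']&y&\bullet\arrow[l,"\alpha_i"]\arrow[r,"\tau"']&\bullet&x\arrow[l,"\gamma_j"]\arrow[u,"\gamma_{3-j}"']\arrow[r,"\sigma"']&x
\end{tikzcd}
\]
\[
\begin{tikzcd}
&&&x\arrow[d,"\gamma"]&&&\\
t&x\arrow[l,"\delta"]\arrow[r,"\gamma"']&z&z\arrow[l,"\tau"]\arrow[r,"\alpha"']&y&y\arrow[l,"\rho"]&t\arrow[l,"\beta"]
\end{tikzcd}
\]
\figname{2.4}

If $C$ is bitransit, both $\alpha,\beta,\rho$ and $\gamma,\delta,\sigma$ are pairwise incomparable. So the first tree of figure 2.4, of type $\tilde D_7$, is cleaving.

If $C$ is not bitransit, then $\rho\mu\not\le\mu$. Lemma \ref{transit}\,b), applied to $\mu,\rho\mu\le\alpha_j$, gives $\rho\alpha_j\le\alpha_j$. So we may take $i=j$, say $\rho\alpha=\alpha\tau$. Now $\tau\gamma\not\le\gamma$ because $\rho\mu\not\le\mu$. Also $\rho\beta\not\le\alpha$ by (R3), since otherwise $\rho\alpha,\rho\beta\le\rho,\alpha$. Together with $\mu\not\le\rho$ and the incomparabilities already noted, this shows that the second tree, of type $\tilde E_7$, is cleaving. In both trees all paths give proper divisors of $\rho\mu$.

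Thus (A) and (B) hold. By (R3) the index $j$ is unique, as otherwise $\rho,\mu\le\alpha,\beta$. Likewise $i$ is unique, as otherwise $\rho\alpha,\rho\beta\le\rho,\mu$. Say $\rho=\alpha\lambda$, and suppose that $i=2$, so that $\sigma=\kappa\delta$. Then $\rho\alpha$ and $\mu$ are incomparable and lie below $\alpha$. So (R3) gives $\rho\alpha\not\le\beta$, which by (\ref{canc}) also means $\delta\sigma\notin P\gamma$. Take
\[
(a,b,c,d)=(\gamma,\alpha,\delta,\beta),\qquad(f_1,f_2)=(\lambda,\alpha),\qquad(g_1,g_2)=(\kappa,\delta)
\]
in lemma \ref{square}. The maximal paths give the proper divisors $\mu$, $\delta\sigma$ and $\rho\alpha$. The first two conditions have just been checked. The others are $\beta\not\le\alpha$, $\beta\notin P\kappa$ and $\gamma\not\le\lambda$, and the last two hold because $\mu\notin P\sigma$ and $\mu\not\le\rho$. This contradiction shows $i=j$.

So the four assertions hold for each pair $\alpha,\beta$, either as stated or with the roles exchanged. Changing only one member of the pair cannot switch between these alternatives. Hence the same alternative holds for all pairs.
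\end{proof}

From now on $\alpha$ and $\beta$ are the last arrows of $v$ and $w$. By lemma \ref{key} there are non-identities $\lambda:y\to z$ and $\kappa:z\to x$ with $\rho=\alpha\lambda$ and $\rho\alpha=\mu\kappa$. Cancellation gives
\[
\sigma=\kappa\gamma,\qquad\tau:=\lambda\alpha=\gamma\kappa .
\]
The next lemma is the only place where a fifth point occurs.

\begin{lemma}\label{five}
If $C$ is $5$-mild, then $v$ and $w$ have length two.
\end{lemma}

\begin{proof}
We use lemma \ref{square} with $(a,b,c,d)=(\alpha,\lambda,\kappa,\gamma)$. If $v$ is longer, we write $\gamma=h\gamma'$ with non-identities $h,\gamma'$ and take $f_1=\beta$, $g_1=\delta$. If $w$ is longer, we write $\delta=\epsilon\delta'$ with non-identities $\epsilon,\delta'$, omit $h$, and take $(f_1,f_2)=(\beta,\epsilon)$, $(g_1,g_2)=(\delta',\epsilon)$. In both cases we choose the factorization by cutting the path. So $g=\delta$, $f$ lies on $w$, and $\alpha h$ lies on $v$.

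The maximal paths give proper divisors of $\rho\mu$, since $\alpha\cdot\lambda\alpha h=\beta\cdot\delta\kappa h=\rho\alpha h$ and $\alpha\cdot\lambda f=\rho f$. The first three conditions are $\lambda f\not\le\gamma$, $\delta\kappa\notin P\alpha$ and $\gamma\not\le\lambda$. They follow from $\rho f\not\le\mu$, $\rho\not\le\beta$ and $\mu\not\le\rho$ respectively. The last two, $\gamma\notin Pg_1$ and $\alpha h\not\le\beta$, hold because $V\neq W$. The diagram involves at most five points, a contradiction.
\end{proof}

\begin{proposition}\label{D}
If $v$ and $w$ have length two in the case (D), then $C$ is a diamond.
\end{proposition}

\begin{proof}
Now $\alpha,\beta,\gamma,\delta$ are arrows. Duality exchanges $x,\alpha,\beta,\lambda$ with $y,\gamma,\delta,\kappa$. The points $x,y,z,t$ are different, because parallel arrows coincide, $\nu$ is reducible, and $\alpha,\beta\neq\rho$.

Lemma \ref{transit}\,c) gives $P(y,x)=0$. Hence $\kappa\lambda=0$ and $\rho^2=\alpha\gamma\kappa\lambda=0$. As $\rho\beta$ and $\mu$ are incomparable and lie below $\alpha$, rule (R3) gives $\rho\beta\not\le\beta$. So $P(t,y)=\{\beta,\rho\beta,0\}$ and $\beta\pi(t)=0$. Dually $\pi(t)\delta=0$.

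We claim that $\tau=\pi(z)$. Otherwise $\tau=\theta^j$ with $\theta=\pi(z)$ and $j\ge2$. An equation $\theta=\gamma\xi$ would give $\gamma\sigma=\tau\gamma=\gamma(\xi\gamma)^j$, whence $\sigma=(\xi\gamma)^j$, which is impossible. So $\theta$ is incomparable with the arrow $\gamma$, and dually with $\alpha$. Since $\rho\mu=\alpha\theta^j\gamma$, the star entered by $\theta,\gamma$ and left by $\theta,\alpha$ is cleaving. This proves the claim.

By (\ref{nil}), $\lambda$ lies neither in $P\rho=P\alpha\lambda$ nor in $\tau P=\lambda\alpha P$. So $\lambda=\pi(y,z)$. Also $\lambda\beta\notin\tau P$ because $\beta\not\le\alpha$, and $\lambda\beta\notin P\pi(t)$ because $\lambda\beta\delta\neq0$. So $\lambda\beta=\pi(t,z)$. By (\ref{nil}), $\lambda$ does not factor through $t$, and it does not factor through $x$ as $P(y,x)=0$. Hence it is an arrow of $Q(C)$. Dually $\kappa$ is an arrow of $Q(C)$, and $\delta\kappa=\pi(z,t)$.

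The morphisms $\sigma,\rho,\tau,\mu,\lambda\beta,\delta\kappa$ are reducible. So a seventh arrow $\xi$ of $Q(C)$ could only be of the form $y\to t$, $t\to x$ or $t\to t$. In the first case the crown $(\xi,\delta,\gamma,\lambda)$ is cleaving, and the second case is dual. In the third case $(\xi,\beta,\alpha,\delta\kappa)$ is cleaving, because $\delta\kappa$ is a generator and $\delta\kappa\notin P\alpha$. Thus $Q(C)$ is the quiver of figure 1.1, and the three relations hold.

It remains to exclude further relations. Give $\kappa$ and $\lambda$ degree one and the other arrows degree zero. Modulo the three relations, all paths of degree at least two vanish. The other paths divide $\rho\mu$, and two parallel ones either agree or differ by a factor $\rho$, $\sigma$ or $\tau$. By (\ref{nil}) there is no further relation.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}\,a) and b)]
Part a) follows from propositions \ref{DB}, \ref{PF}, \ref{D} and lemma \ref{five}.

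For b) only the case (D) remains. Cut $v$ at $z$ and $w$ at $t$ to get $\mu=\alpha\gamma=\beta\delta$, and let $P_0$ be the full subcategory on $x,y,z,t$. Writing the four factors as products of arrows of $P_0$ gives two paths. They form a contour $C_0$ of $P_0$, since $\alpha$ and $\beta$ are not even connected in $J$. This contour is again in the case (D). It is $5$-mild, because $P_0/\rho\mu$ is a decisive subcategory for $C$ with at most four points. By lemma \ref{five} and proposition \ref{D}, $C_0$ is a diamond. Its four points are all the points of $P_0$.
\end{proof}

\section{Concluding remarks}

\subsection{Four points do not suffice}

We prove part c) of the theorem. In figure 1.1 replace the lower path by
\[
x\xrightarrow{\ \delta\ }t_1\xrightarrow{\ \epsilon\ }t_2\xrightarrow{\ \beta\ }y ,
\]
and define $P$ by the relations $\alpha\gamma=\beta\epsilon\delta$, $\lambda\alpha=\gamma\kappa$ and $\kappa\lambda=0$. Use the degree introduced above. The relations are homogeneous, and a path vanishes iff its degree is at least two. Parallel paths of equal degree agree, and those of degrees zero and one differ by a factor $\rho=\alpha\lambda$, $\sigma=\kappa\gamma$ or $\tau=\lambda\alpha$. So $P$ is a ray category. The contour $C=\{\alpha\gamma,\beta\epsilon\delta\}$ is non-deep, because $\rho\mu$ has degree one. It has five points and no loop, so it belongs to none of the three families.

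Nevertheless $C$ is $4$-mild. There are three decisive subcategories with four points, and they contain all smaller ones. Those on $x,y,z,t_1$ and on $x,y,z,t_2$ are quotients of the diamond, which is representation-finite \cite[section 1]{mild}. The one on $x,y,t_1,t_2$ consists of the path $\beta\epsilon\delta$ with a loop at each end, subject to
\[
\sigma^2=0,\qquad\rho^2=0,\qquad\rho\beta\epsilon\delta=0,\qquad\beta\epsilon\delta\sigma=0 .
\]
This is a string algebra. A band would have to run along $\beta\epsilon\delta$, pass through $\rho$ or its inverse and run back. It would then contain $\rho\beta\epsilon\delta$ or its inverse. So there is no band, and a string algebra without bands is representation-finite \cite{BR}. This completes the proof of theorem \ref{main}.

\subsection{Mild categories}

Suppose that all proper quotients of $P$ are locally representation-finite. This holds, for instance, if $P$ is representation-finite or minimal representation-infinite. Then every non-deep contour is $N$-mild for all $N$. So theorem \ref{main}\,a) contains the structure theorem in the form used for multiplicative bases \cite[3.4]{survey} and for theorem 3 of \cite{mild}. The change from four to five points does not affect these applications.

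\begin{thebibliography}{9}
\bibitem{BGRS} R. Bautista, P. Gabriel, A. V. Roiter and L. Salmer\'on, Representation-finite algebras and multiplicative bases, Invent. Math. 81 (1985), 217--285.
\bibitem{gaps} K. Bongartz, Indecomposables live in all smaller lengths, arXiv:0904.4609.
\bibitem{mild} K. Bongartz, On mild contours in ray categories, arXiv:1201.1434.
\bibitem{survey} K. Bongartz, On representation-finite algebras and beyond, arXiv:1301.4088.
\bibitem{BR} M. C. R. Butler and C. M. Ringel, Auslander--Reiten sequences with few middle terms and applications to string algebras, Comm. Algebra 15 (1987), 145--179.
\bibitem{GR} P. Gabriel and A. V. Roiter, Representations of finite-dimensional algebras, Encyclopaedia Math. Sci. 73, Springer, 1992.
\end{thebibliography}

\end{document}
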